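\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathsf{M}}
\newcommand{\AK}{\mathsf{AK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{The Frankl--Pach bound is asymptotically tight\\ for $n=(2+o(1))d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_d(n)$ be the maximum size of a $(d+1)$-uniform family on $n\ge 2d+2$
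points with VC-dimension at most $d$. We prove that
\[
\M_d(n)\ge\Bigl(1-O\Bigl(1\Big/\log\frac{n}{n-2d}\Bigr)\Bigr)\binom n{d+1}.
\]
Thus for $n=(2+o(1))d$ such a family can contain almost all $(d+1)$-sets, and
the Frankl--Pach upper bound $\binom nd$ is asymptotically tight. In this range
the best previous construction contains a proportion $3/5+o(1)$ of the
$(d+1)$-sets. A second construction improves the bounds obtained from the
recursions of Zhao--Ge and Tran--Xu for every $d\ge5$ and every $n\ge2d+2$.
\end{abstract}

\section{Introduction}

The \emph{trace} of a set $F$ on a set $S$ is $F\cap S$. A family $\cF$
\emph{shatters} $S$ if every subset of $S$ is the trace of a member of $\cF$.
The \emph{VC-dimension} of $\cF$ is the largest size of a shattered set. The
Erd\H{o}s--Frankl--Pach problem asks for the maximum size $\M_d(n)$ of a family
$\cF\subseteq\binom{[n]}{d+1}$ of VC-dimension at most $d$. For $n\le 2d+1$ one
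can take all $(d+1)$-sets, so the range of interest is $n\ge 2d+2$. We put
$\M_j(m)=\binom mj=0$ for $j<0$.

\subsection*{Previous results}

Frankl and Pach~\cite{FP} proved that
\begin{equation}\label{eq:FP}
\M_d(n)\le\binom nd .
\end{equation}
The inequality is strict for $d\ge2$ and $n\ge2d+2$~\cite{GXYZZ}. For fixed $d$
and large $n$ it was improved by Chao, Xu, Yip and Zhang~\cite{CXYZ}, and then by
Yang and Yu~\cite{YY} to $\binom{n-1}d+O_d(n^{d-2})$.

A star has $\binom{n-1}d$ members. Ahlswede and Khachatrian~\cite{AK} showed that
\[
\M_d(n)\ge\AK_d(n):=\binom{n-1}d+\binom{n-4}{d-2},
\]
and Mubayi and Zhao~\cite{MZ} conjectured equality for large $n$. Wang, Xu and
Zhang~\cite{WXZ} proved equality for $d=2$ and $n\ge7$. They also showed that
$\M_2(6)=13$ and $\M_3(8)\ge45$.

For $d\ge3$ the conjecture was disproved independently by Zhao and
Ge~\cite{ZG1} and by Tran and Xu~\cite{TX}. The main theorem of~\cite{ZG1} is
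\begin{equation}\label{eq:ZG1}
\M_d(n)\ge\AK_d(n)+\M_{d-3}(n-5)\qquad(d\ge3,\ n\ge d+3).
\end{equation}
Tran and Xu obtained the same bound for $d=3$, and the bound
$\AK_d(n)+\binom{n-6}{d-3}+2\M_{d-4}(n-6)$ for $d\ge4$ and $n\ge 2d$. The strongest
general lower bound we know of is the later one of Zhao and Ge~\cite{ZG2}, which
contains both:
\begin{equation}\label{eq:ZG2}
\M_d(n)\ge\AK_d(n)+\M_{d-3}(n-5)+2\M_{d-4}(n-6)\qquad(d\ge4,\ n\ge d+3).
\end{equation}

When $n/d\to\infty$, all these upper and lower bounds agree to first order.
When $n/d\to2$, they differ by a constant factor. In that regime $\binom nd$,
$\AK_d(n)$, $\binom{n-5}{d-2}$ and $\binom{n-6}{d-3}$ are asymptotically
$1$, $\frac9{16}$, $\frac1{32}$ and $\frac1{64}$ times $\binom n{d+1}$. Hence
iterating \eqref{eq:ZG1} gives density $\frac{18}{31}$, and iterating
\eqref{eq:ZG2} gives density $\frac9{16}\sum_{j\ge0}16^{-j}=\frac35$, while
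\eqref{eq:FP} allows density $1$.

\subsection*{New results}

Our main theorem closes this gap.

\begin{theorem}\label{thm:main}
For all $d\ge1$ and $n\ge2d+2$,
\[
\M_d(n)\ge\left(1-\frac{15000}{\log_2\frac{n}{n-2d}}\right)\binom n{d+1}.
\]
\end{theorem}

We have not tried to optimize the constant.

\begin{corollary}\label{cor:main}
Consider pairs $(n,d)$ with $d\ge1$ and $n\ge2d+2$.
\begin{enumerate}
\item[(i)] If $n/d\to2$, then $\M_d(n)=(1-o(1))\binom nd$.
\item[(ii)] $\M_d(n)/\binom n{d+1}\to1$ if and only if $n/d\to2$.
\item[(iii)] The smallest constant $c$ such that $\M_d(n)\le c\binom{n-1}d$ for
all these pairs is $c=2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with \eqref{eq:FP}, using
$\binom nd/\binom n{d+1}=1-\frac{n-2d-1}{n-d}$ and
$\binom nd/\binom{n-1}d=\frac n{n-d}<2$.
\end{proof}

Theorem~\ref{thm:main} has content only when $n/d$ is close to $2$. Our second
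result applies for all $n\ge 2d+2$.

\begin{theorem}\label{thm:second}
For all $d\ge5$ and $n\ge2d+2$,
\[
\M_d(n)\ge\AK_d(n)+\AK_{d-3}(n-5)+\binom{n-10}{d-5}+2\binom{n-11}{d-6}
+2\M_{d-4}(n-6).
\]
\end{theorem}

For comparison, applying the previous bounds to the term $\M_{d-3}(n-5)$ in
\eqref{eq:ZG2} gives
\[
\AK_d(n)+\AK_{d-3}(n-5)+\M_{d-6}(n-10)+2\M_{d-7}(n-11)+2\M_{d-4}(n-6).
\]
Theorem~\ref{thm:second} replaces the extremal families in the third and fourth
terms by complete layers. By \eqref{eq:FP}, the gain is at least
$\binom{n-10}{d-5}-\binom{n-10}{d-6}$, which is positive for all $d\ge5$ and
$n\ge2d+2$. For fixed $d$ this is a lower-order gain, of order $n^{d-5}$. We
obtain no improvement for $d=3$ or $d=4$. For $d=3$, Tran and Xu~\cite{TX}
conjecture that \eqref{eq:ZG1} is sharp for large $n$.

\subsection*{Method}

To prove Theorem~\ref{thm:main} we delete the sets that occupy less than half of
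every member of a chain of $s+1$ nested sets. This one deletion creates missing
traces at each of $s$ scales. By the reflection principle, the sets that acquire
a missing trace outnumber the deleted sets by a factor $\Omega(s)$. Many disjoint
copies of the chain then provide a missing trace for almost every set, while few
sets are deleted.

The use of disjoint copies follows the tribes construction of Ben-Or and
Linial~\cite{BL}. Encoding sets as walks is a standard device in extremal set
theory; see Frankl~\cite{Frankl}. Lemma~\ref{lem:lift} is the certificate
criterion used in~\cite{TX,ZG2}. Theorem~\ref{thm:second} builds directly on the
six-point constructions of those two papers.

We use the following standard fact throughout. A $k$-set shattered by a
$k$-uniform family belongs to the family. So a $k$-uniform family has
VC-dimension at most $k-1$ if and only if it shatters none of its members.

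\section{Admissible families}

\begin{definition}
A family $\cJ\subseteq2^X$ is \emph{admissible} if every $J\in\cJ$ has a subset
$T$, called a \emph{certificate}, such that no $J'\in\cJ$ satisfies both
$|J'|\le|J|$ and $J'\cap J=T$.
\end{definition}

\begin{lemma}\label{lem:lift}
If $X\subseteq[n]$ and $\cJ\subseteq2^X$ is admissible, then
$\cF=\{F\in\binom{[n]}{d+1}:F\cap X\in\cJ\}$ has VC-dimension at most $d$.
\end{lemma}

\begin{proof}
Let $F\in\cF$, and let $T$ be a certificate of $J=F\cap X$. Suppose that
$F'\in\cF$ has trace $T\cup(F\setminus X)$ on $F$. Then
$F'\setminus X\supseteq F\setminus X$. So $J'=F'\cap X$ satisfies $|J'|\le|J|$
and $J'\cap J=T$, a contradiction.
\end{proof}

Let $\mu$ denote the uniform probability measure on the subsets of the ground
set under consideration. In the next two sections we construct admissible
families with $\mu(\cJ)$ close to $1$.

\section{One block}\label{sec:block}

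Fix an integer $s\ge2$ and an odd positive integer $t$. Put
\[
K=4097=64^2+1,\qquad t_i=tK^i\quad(0\le i\le s),\qquad W=[t_s].
\]
For a set $J$ and $0\le u\le t_s$, let $S_u(J)=2|J\cap[u]|-u$. Each $t_i$ is odd,
so each $S_{t_i}(J)$ is odd and in particular nonzero. Define
\begin{align*}
\cN&=\{J\subseteq W: S_{t_j}(J)<0\text{ for all }0\le j\le s\},\\
\cA_i&=\{J\subseteq W: S_{t_j}(J)>0\text{ for }0\le j<i,\ \
S_{t_j}(J)<0\text{ for }i\le j\le s\}\qquad(1\le i\le s).
\end{align*}
These families are pairwise disjoint. Put $\cA=\cA_1\cup\dots\cup\cA_s$.

The first lemma shows that deleting $\cN$ gives a certificate to every member of
$\cA$.

\begin{lemma}\label{lem:force}
Let $X\supseteq W$, and let $J\subseteq X$ satisfy $J\cap W\in\cA$. There is
$T\subseteq J$ such that every $J'\subseteq X$ with $|J'|\le|J|$ and
$J'\cap J=T$ satisfies $J'\cap W\in\cN$.
\end{lemma}

\begin{proof}
Suppose that $J\cap W\in\cA_i$. Take $T=J\setminus[t_{i-1}]$, and let $J'$ be as
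in the statement.

If $j<i$, then $J'$ and $J$ are disjoint inside $[t_j]$. Hence
$S_{t_j}(J')\le-S_{t_j}(J)<0$.

If $j\ge i$, then $J'\setminus[t_j]\supseteq J\setminus[t_j]$. Since
$|J'|\le|J|$, this gives $|J'\cap[t_j]|\le|J\cap[t_j]|$. Hence
$S_{t_j}(J')\le S_{t_j}(J)<0$.
\end{proof}

The second lemma shows that $\cA$ is much larger than $\cN$.

\begin{lemma}\label{lem:ratio}
We have $\mu(\cN)\ge2^{-s-1}$ and $\mu(\cA)\ge\frac s4\,\mu(\cN)$.
\end{lemma}

\begin{proof}
Let $J\subseteq W$ be uniformly random, so that $(S_u)$ is a simple random walk.
We use two standard facts, valid for $r\ge1$ (see~\cite[Chapter III]{Feller}).
First,
\begin{equation}\label{eq:point}
\Pr(S_r=x)\le 2^{-r}\binom r{\lfloor r/2\rfloor}\le\frac1{\sqrt r}
\qquad\text{for every }x.
\end{equation}
Second, by the reflection principle, a walk started at $x\ne0$ avoids $0$ for $r$
steps with probability
\begin{equation}\label{eq:avoid}
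\Pr(-|x|<S_r\le|x|)\le\frac{|x|}{\sqrt r}.
\end{equation}
The last inequality holds because the interval contains $|x|$ integers of each
parity.

If $S_{t_0}<0$ and all the increments $S_{t_i}-S_{t_{i-1}}$ are nonpositive, then
$J\in\cN$. These $s+1$ events are independent and each has probability at least
$1/2$. This proves the first assertion.

For the second, let
\[
R(J)=\{i\in[s]: S_u(J)=0\text{ for some }t_{i-1}<u<t_i\}.
\]

\emph{Step 1: reflection.} Fix $i\in[s]$. If $i\in R(J)$, let $u$ be the first
zero of the walk in $(t_{i-1},t_i)$, and replace $J$ by $J\triangle[u]$. This
negates the walk up to time $u$ and leaves it unchanged afterwards. The zeros do
not move, so the map is an involution of $\{J:i\in R(J)\}$. Every $J\in\cA_i$ has
$i\in R(J)$, because its walk changes sign between $t_{i-1}$ and $t_i$. The
involution therefore maps $\cA_i$ onto $\{J\in\cN:i\in R(J)\}$. Summing over $i$
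gives
\begin{equation}\label{eq:reflect}
|\cA|=\sum_{J\in\cN}|R(J)|.
\end{equation}

\emph{Step 2: $R(J)$ is rarely small.} We claim that, for every $I\subseteq[s]$,
\begin{equation}\label{eq:runs}
\Pr(R(J)=I)\le64^{-(s-|I|)}.
\end{equation}
Split $[s]\setminus I$ into maximal runs of consecutive integers. For a run
$\{a+1,\dots,b\}$, let $\tau=0$ if $a=0$. Otherwise let $\tau$ be the first zero
after time $t_{a-1}$, with $\tau=\infty$ if there is none. Associate with the run
the event
\[
E=\{\tau<t_a,\text{ and the walk has no zero in }[t_a,t_b]\}.
\]
If $R(J)=I$, then $E$ occurs for every run, since by maximality either $a=0$ or
$a\in I$.

The events of all earlier runs, if there are any, are determined by the walk up
to time $t_{a-1}\le\tau$. Condition on the walk up to time $\tau$, and assume
that $\tau<t_a$. By the strong Markov property, the conditional expectation of
$|S_{t_a}|$ is at most $\sqrt{t_a-\tau}\le\sqrt{t_a}$. By \eqref{eq:avoid}, the
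conditional probability of $E$ is at most
\[
\sqrt{\frac{t_a}{t_b-t_a}}=(K^{b-a}-1)^{-1/2}\le(K-1)^{-(b-a)/2}=64^{-(b-a)}.
\]
Multiplying over the runs proves \eqref{eq:runs}.

\emph{Step 3: conclusion.} Since $s\ge2$, inequality \eqref{eq:runs} gives
\[
\Pr(|R(J)|\le s/2)\le2^s\cdot64^{-s/2}=2^{-2s}\le2^{-s-2}\le\tfrac12\mu(\cN).
\]
So at least half of the members of $\cN$ have $|R(J)|>s/2$. Now
\eqref{eq:reflect} yields $|\cA|\ge\frac s4|\cN|$.
\end{proof}

\section{Many blocks: proof of Theorem~\ref{thm:main}}

We take enough disjoint blocks to give certificates to all but a twentieth of
the sets. On the remaining sets we use a previously constructed admissible
family with a much smaller ground set.

\begin{proposition}\label{prop:amplify}
Let $\cJ_0\subseteq2^{X_0}$ be admissible, let $B=|X_0|\ge1$, and let $s\ge2$ be
an integer. There are a set $X\supseteq X_0$ with $|X|\le2^{28s}B^2$ and an
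admissible family $\cJ\subseteq2^X$ such that
\[
1-\mu(\cJ)\le\frac{17}s+\frac{1-\mu(\cJ_0)}{20}.
\]
\end{proposition}

\begin{proof}
Use Section~\ref{sec:block} with $t=2^{4s+14}B^2+1$, and put
$m=\lceil3/\mu(\cA)\rceil\le4/\mu(\cA)$. By the choice of $m$ and
Lemma~\ref{lem:ratio},
\begin{equation}\label{eq:m}
(1-\mu(\cA))^m\le e^{-3}<\frac1{20},\qquad
m\,\mu(\cN)\le\frac{16}s,\qquad
m\le\frac{2^{s+5}}s .
\end{equation}
Let $X$ be the disjoint union of $X_0$ and $m$ copies $W_1,\dots,W_m$ of $W$.
Since $K\le2^{13}$ and $s\ge2$,
\[
|X|\le B+2^{s+4}\cdot2^{4s+15}B^2\cdot2^{13s}\le2^{18s+20}B^2\le2^{28s}B^2 .
\]

The \emph{blocks} of a set $J\subseteq X$ are the sets $J\cap W_\ell$, regarded
as subsets of $W$. Call $J$ \emph{stable} if $|S_{t_i}(J\cap W_\ell)|>2B$ for all
$0\le i\le s$ and $1\le\ell\le m$. Let $\cJ$ consist of the sets $J\subseteq X$
that have no block in $\cN$ and satisfy one of the following:
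\begin{enumerate}
\item[(i)] some block of $J$ is in $\cA$;
\item[(ii)] no block of $J$ is in $\cA$, the set $J$ is stable, and
$J\cap X_0\in\cJ_0$.
\end{enumerate}

\emph{Admissibility.} If $J\in\cJ$ satisfies (i), then Lemma~\ref{lem:force}
provides a certificate, because no member of $\cJ$ has a block in $\cN$.

Suppose that $J\in\cJ$ satisfies (ii). Let $T_0$ be a certificate of $J\cap X_0$
in $\cJ_0$, and put $T=T_0\cup(J\setminus X_0)$. Let $J'\subseteq X$ satisfy
$|J'|\le|J|$ and $J'\cap J=T$. Then $J'\setminus X_0\supseteq J\setminus X_0$, so
$|J'\cap X_0|\le|J\cap X_0|$. The choice of $T_0$ gives $J'\cap X_0\notin\cJ_0$,
so $J'$ fails (ii).

Moreover, $J'\setminus X_0$ is obtained from $J\setminus X_0$ by adding at most
$|J\cap X_0|\le B$ elements. This changes each $S_{t_i}(J\cap W_\ell)$ by at most
$2B$. Since $J$ is stable, none of these numbers changes sign. So no block of
$J'$ is in $\cA$, and $J'$ also fails (i). Thus $J'\notin\cJ$, and $T$ is a
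certificate.

\emph{Measure.} There are $2B$ odd integers in $[-2B,2B]$. By \eqref{eq:point}
and \eqref{eq:m}, a uniformly random $J\subseteq X$ is unstable with probability
at most
\[
m(s+1)\frac{2B}{\sqrt t}\le2^{s+6}\cdot2^{-2s-6}=2^{-s}\le\frac1s .
\]
If $J\notin\cJ$, then at least one of three events occurs: some block is in
$\cN$; the set $J$ is unstable; or no block is in $\cA$ and
$J\cap X_0\notin\cJ_0$. The blocks and $J\cap X_0$ are independent. So by
\eqref{eq:m} these events have probabilities at most $16/s$, $1/s$ and
$(1-\mu(\cJ_0))/20$, respectively.
\end{proof}

\begin{corollary}\label{cor:junta}
For every integer $j\ge0$ there is an admissible family $\cJ$ on a nonempty set
$X$ with $\log_2|X|\le56\cdot4^j$ and $1-\mu(\cJ)\le22\cdot4^{-j}$.
\end{corollary}

\begin{proof}
For $j=0$ take the empty family on one point. For $j\ge1$, apply
Proposition~\ref{prop:amplify} with $s=4^j$ to the family obtained for $j-1$.
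The bounds follow from
\[
28\cdot4^j+2\cdot56\cdot4^{j-1}=56\cdot4^j,\qquad
17\cdot4^{-j}+\tfrac{22}{20}\cdot4^{1-j}\le22\cdot4^{-j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=d+1$, $\delta=(n-2d)/n$ and $L=\log_2(1/\delta)$. We may assume that
$L>15000$. Let $j$ be the largest integer with $56\cdot4^j\le L/3$. Then $j\ge0$
and $4^j>L/672$. Corollary~\ref{cor:junta} gives an admissible family
$\cJ\subseteq2^X$ with
\[
1\le x:=|X|\le\delta^{-1/3},\qquad \mu(\cJ)\ge1-\frac{14784}L .
\]
Since $k/n\ge(1-\delta)/2$ and $1/n\le\delta/2$, we have
\[
\frac{k-x}n\ge\frac{1-(x+1)\delta}2>0 .
\]
In particular $x<k$, and we may regard $X$ as a subset of $[n]$.

Let $F$ be a uniformly random $k$-subset of $[n]$, and write
$(y)_r=y(y-1)\cdots(y-r+1)$. Since $n-k\ge k$, every $J\subseteq X$ satisfies
\[
\Pr(F\cap X=J)=\frac{(k)_{|J|}\,(n-k)_{x-|J|}}{(n)_x}
\ge\Bigl(\frac{k-x}n\Bigr)^x\ge2^{-x}\bigl(1-x(x+1)\delta\bigr).
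\]
Here $x(x+1)\delta\le2\delta^{1/3}=2\cdot2^{-L/3}\le6/L$. Summing over $J\in\cJ$
gives
\[
\Pr(F\cap X\in\cJ)\ge\Bigl(1-\frac{14784}L\Bigr)\Bigl(1-\frac6L\Bigr)
\ge1-\frac{15000}L .
\]
Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

We use a version of the six-point constructions of~\cite{TX,ZG2} with an
additional parameter $\cR$. Taking $\cR=\varnothing$ recovers \eqref{eq:ZG2}. A
nonempty $\cR$ moves some sets from one center to another, as the transfer
in~\cite{ZG1} does. Its purpose here is to let the inserted family $\cH$ shatter
some of its own members.

Let $k\ge3$ and $n\ge6$. Put $V=[n]\setminus[5]$ and $U=V\setminus\{6\}$. We
write subsets of $[6]$ as strings, so that $134=\{1,3,4\}$. Take arbitrary
families
\[
\cR\subseteq\binom V{k-1},\qquad\cH\subseteq\binom V{k-3},\qquad
\cK_1,\cK_2\subseteq\binom U{k-4},
\]
where layers with a negative index are empty. Define
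\[
\cF=\cF(\cR,\cH,\cK_1,\cK_2)=\{P\cup Z:P\subseteq[5],\ Z\in\cF_P\},
\]
with the following \emph{fibers} $\cF_P\subseteq\binom V{k-|P|}$:
\begin{align*}
\cF_1&=\cR,\qquad \cF_2=\tbinom V{k-1}\setminus\cR,\qquad \cF_{235}=\cH,\\
\cF_{145}&=\cF_{245}=\{Z\in\tbinom V{k-3}:6\in Z\},\\
\cF_{134}&=\tbinom U{k-3}\cup\{Y\cup\{6\}:Y\in\cK_1\},\\
\cF_{1245}&=\{Y\in\tbinom V{k-4}:6\in Y\}\cup\cK_2 .
\end{align*}
The fiber is empty for
\begin{equation}\label{eq:empty}
P\in\{\varnothing,\ 3,\ 4,\ 5,\ 14,\ 23,\ 25,\ 34,\ 35,\ 45\},
\end{equation}
and $\cF_P=\binom V{k-|P|}$ for every other $P$. We call $P$ the \emph{profile}
of $P\cup Z$.

\begin{lemma}\label{lem:six}
We have $|\cF|=\AK_{k-1}(n)+|\cH|+|\cK_1|+|\cK_2|$. If a member $P\cup Z$ is
shattered by $\cF$, then one of the following holds:
\begin{enumerate}
\item[(a)] $P=245$, $6\in Z$, and $\cK_1$ shatters $Z\setminus\{6\}$;
\item[(b)] $P=345$, $6\in Z$, and $\cK_2$ shatters $Z\setminus\{6\}$;
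\item[(c)] $P=235$, and $\cR$ shatters $Z$;
\item[(d)] $P\in\{134,145\}$, the family $\cH$ shatters $Z$, and some
$(k-1)$-subset of $V$ containing $Z$ is not in $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the count, regard $\cF_1$ and $\cF_2$ together as one complete fiber. Suppose
first that the fibers of $134$ and $1245$ were complete, and those of $145$, $245$
and $235$ were empty. There would then be $1,4,7,5,1$ complete fibers with
$|P|=1,2,3,4,5$. By Vandermonde's identity their total size is
\[
\binom{n-1}{k-1}+\binom{n-5}{k-3}+\binom{n-5}{k-4}=\AK_{k-1}(n).
\]
Put $N=\binom{n-6}{k-4}$. Relative to this count, the actual fibers of $134$ and
$1245$ lose $N-|\cK_1|$ and $N-|\cK_2|$ sets. Those of $145$, $245$ and $235$ gain
$N$, $N$ and $|\cH|$ sets. This proves the formula.

Now fix $F=P\cup Z\in\cF$, and let $\sigma\subseteq P$ and $J\subseteq Z$. A
member $P'\cup Z'$ has trace $\sigma\cup J$ on $F$ exactly when
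$P'\cap P=\sigma$ and $Z'\cap Z=J$. If $J=Z$, this forces $|P'|\le|P|$.

If $P\in\{1,2\}$, the trace $Z$ is missing, by \eqref{eq:empty} and because
$\cF_1\cap\cF_2=\varnothing$. Next take
\[
\sigma=\begin{cases}
\varnothing&\text{if }P\supseteq12,\\
3&\text{if }P\in\{13,1345\},\\
4&\text{if }P\in\{24,2345\},\\
5&\text{if }P=15.
\end{cases}
\]
In each of these cases, every $P'$ with $P'\cap P=\sigma$ and $|P'|\le|P|$ is
listed in \eqref{eq:empty}. So the trace $\sigma\cup Z$ is missing.

Six profiles remain. For each choice of $\sigma$ below, the last row lists all
$P'$ outside \eqref{eq:empty} that satisfy $P'\cap P=\sigma$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
P&135&234&245&345&235&134&145\\ \hline
\sigma&5&4&4&45&\varnothing&3&5\\ \hline
P'&245&145&134&145,\,245,\,1245&1&235&235
\end{array}
\]
It suffices to find $J\subseteq Z$ that is not the trace on $Z$ of any set in
the listed fibers.

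\emph{$P=135$ or $234$.} Take $J=Z\setminus\{6\}$. The listed fiber consists of
$|Z|$-sets containing $6$. If $6\in Z$, their traces contain $6$. If $6\notin Z$,
none of them contains $Z$.

\emph{$P=245$.} Here $6\in Z$. If (a) fails, choose
$J_0\subseteq Z\setminus\{6\}$ that is not a trace of $\cK_1$ on
$Z\setminus\{6\}$, and take $J=J_0\cup\{6\}$.

\emph{$P=345$.} If $6\notin Z$, take $J=Z$. This works because every set in the
listed fibers is either smaller than $Z$, or has size $|Z|$ and contains $6$. If
$6\in Z$ and (b) fails, choose $J\subseteq Z\setminus\{6\}$ that is not a trace
of $\cK_2$ on $Z\setminus\{6\}$. This works because every set in the listed
fibers contains $6$ or lies in $\cK_2$.

\emph{$P=235$.} If (c) fails, choose $J$ that is not a trace of $\cR$ on $Z$.

\emph{$P=134$ or $145$.} If $\cH$ does not shatter $Z$, choose $J$ that is not a
trace of $\cH$ on $Z$. Otherwise, if (d) fails, no set of $\cF_2$ contains $Z$.
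The only profile outside \eqref{eq:empty} that is disjoint from $P$ is $2$. So the
trace $Z$ is missing on $F$.
\end{proof}

We apply the lemma twice. In the first application every parameter is a complete
layer.

\begin{lemma}\label{lem:inner}
Let $r\ge3$ and $m\ge6$. There are $\cG\subseteq\binom{[m]}r$ and
$\cQ\subseteq\binom{[m]}{r+2}$ such that:
\begin{enumerate}
\item[(i)] $|\cG|=\AK_{r-1}(m)+\binom{m-5}{r-3}+2\binom{m-6}{r-4}$;
\item[(ii)] if $\cG$ shatters an $r$-set $Z$, then every $(r+2)$-subset of $[m]$
containing $Z$ is in $\cQ$;
\item[(iii)] $\cQ$ shatters no member of $\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG$ be the family constructed above with $(k,n)=(r,m)$ and with
$\cR,\cH,\cK_1,\cK_2$ all complete. Lemma~\ref{lem:six} gives (i). Let $\cQ$
consist of the $(r+2)$-sets that contain at least one of
\[
Q_1=235,\qquad Q_2=2456,\qquad Q_3=3456 .
\]
An $r$-set shattered by $\cG$ is a member of $\cG$. Alternative (d) of
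Lemma~\ref{lem:six} cannot occur, since $\cR$ is complete. In alternatives
(a)--(c) the member contains some $Q_i$. This proves (ii).

For (iii), let $G\in\cG$. If $G$ meets all three $Q_i$, then no member of $\cQ$
has empty trace on $G$. This is the case if $5\in G$, or if $G$ contains two of
$2,3,4$. The profiles in \eqref{eq:empty} do not occur in $\cG$, and neither does
the profile $2$. So only the profiles $1$, $12$ and $13$ remain.

If $G$ has profile $1$, then $|Q_i\setminus G|\ge3$ for each $i$. Hence no member
of $\cQ$ contains $G$.

Let $G$ have profile $12$. If $6\in G$, then $G$ meets all three $Q_i$. If
$6\notin G$, a member of $\cQ$ with trace $G\setminus\{2\}$ on $G$ would avoid
$2$, and so would contain $Q_3$. As $Q_3$ is disjoint from $G$, this member would
have at least $(r-1)+4>r+2$ elements, which is impossible.

The profile $13$ is handled in the same way, with $3$ and $Q_2$ in place of $2$
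and $Q_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $k=d+1$. Apply Lemma~\ref{lem:inner} with $r=d-2$ and $m=n-5$. Transport
$\cG$ and $\cQ$ to $V$ by a bijection $[m]\to V$, and call their images
$\cH\subseteq\binom V{k-3}$ and $\cR\subseteq\binom V{k-1}$. Let
$\cK_1,\cK_2\subseteq\binom U{d-3}$ have VC-dimension at most $d-4$ and size
$\M_{d-4}(n-6)$.

Consider $\cF=\cF(\cR,\cH,\cK_1,\cK_2)$. Alternatives (a) and (b) of
Lemma~\ref{lem:six} are impossible, because there $|Z\setminus\{6\}|=d-3$.
Alternative (c) is excluded by Lemma~\ref{lem:inner}(iii), and (d) by
Lemma~\ref{lem:inner}(ii). So $\cF$ has VC-dimension at most $d$, and its size is
\[
\AK_d(n)+\AK_{d-3}(n-5)+\binom{n-10}{d-5}+2\binom{n-11}{d-6}
+2\M_{d-4}(n-6).\qedhere
\]
\end{proof}

\section{Open problems}

At $n=2d+2$, Theorem~\ref{thm:main} and \eqref{eq:FP} give
\[
\frac1{d+2}\le1-\M_d(2d+2)\Big/\binom{2d+2}{d+1}\le O\Bigl(\frac1{\log d}\Bigr).
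\]
We do not know the true order of the middle quantity. Also, the Frankl--Pach
bound is now known to be asymptotically tight both when $n/d\to2$ and, by the
star, when $n/d\to\infty$. We do not know whether it is asymptotically tight when
$n/d\to c$, for any fixed $c>2$.

\end{document}
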